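# Two commutators rule out approximate amenability: a short proof of the Choi–Ghahramani criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Ghahramani proved that a Banach algebra containing a separated, unbounded, multiplier-bounded configuration is not approximately amenable. We prove this directly from the definition, using one exact identity that writes a nonzero annihilated vector of a bimodule as a sum of two commutators. The argument needs less than their hypothesis. As a result, it also shows that approximate amenability of the Fourier algebra $A(G)$ forces $G$ to be amenable, and that approximate amenability of $A(G)^{**}$ forces $G$ to be finite.

## 1. Introduction

Let $A$ be a complex Banach algebra and $X$ a Banach $A$-bimodule. The dual $X^*$ is a bimodule under
$$
(c\cdot m)(x)=m(x\cdot c),\qquad (m\cdot c)(x)=m(c\cdot x).
$$
Write $\operatorname{ad}_m(c)=c\cdot m-m\cdot c$. Following Ghahramani and Loy [6], $A$ is *approximately amenable* if, for every $X$, every continuous derivation $A\to X^*$ is the pointwise norm limit of a net of inner derivations $\operatorname{ad}_m$ with $m\in X^*$.

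The *multiplier norm* of $c\in A$ is
$$
\|c\|_{\rm mul}=\sup\{\|cx\|,\ \|xc\| : x\in A,\ \|x\|\le1\}.
$$
The main theorem of Choi and Ghahramani is the following.

**Theorem 1** ([2, Theorem 2.5]). *Suppose that $A$ contains sequences $(u_n)$ and $(p_n)$, both bounded in the multiplier norm, such that $\|u_n\|\to\infty$ and*
$$
u_jp_k=p_ku_j=\delta_{jk}u_j\qquad\text{for all }j,k.
$$
*Then $A$ is not approximately amenable.*

### Previous work

Dales, Loy and Zhang [4] proved that $\ell^p$, $1\le p<\infty$, is not approximately amenable. Choi, Ghahramani and Zhang [3] did the same for the Fourier algebra of the free group on two generators. Theorem 1 grew out of these arguments. It settled the question for Schatten classes, Lipschitz algebras and proper Segal algebras on $\mathbb R^d$ [2]. Alaghmandan [1] later applied it to further Segal algebras.

The original proof is the simplest one I know of in the literature. It has three stages.

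1. It uses the equivalence of approximate amenability and approximate contractibility [7], and their characterization by approximate diagonals, to obtain elements $M\in A\widehat\otimes A$ and $F,G\in A$ satisfying three approximate relations.
2. It eliminates $M$ by tensor-norm estimates and compares the ratios $\|u_jF\|/\|u_j\|$ and $\|Gu_k\|/\|u_k\|$.
3. It sums the errors over adjacent indices and contradicts an approximate-identity relation for $F$.

### What is new

We replace these stages by the single identity (3) below. The proof uses no equivalence theorem, approximate diagonal, approximate identity or projective tensor norm, and there are no errors to accumulate. Its only outside ingredient is the Hahn–Banach theorem. It also exhibits a specific derivation that is not approximately inner. The whole proof is in Section 2.

Two ideas come from earlier work. Testing against two elements with interlaced supports comes from [4, 3, 2], and our summation by parts is an exact, dual counterpart of the chain of estimates in [2]. The derivation in Lemma 2 is the one Johnson [9] used to produce invariant means.

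Sections 3 and 4 give applications and are not needed for Theorem 1. Section 3 recovers the Schatten and Lipschitz theorems, the latter without any multiplier-norm estimate. Section 4 removes the hypothesis of *bounded* approximate amenability from the Fourier algebra results [2, Theorems 6.2 and 6.5]. To my knowledge, these two strengthenings are new.

## 2. The proof

**Lemma 2.** *Let $X$ be a Banach $A$-bimodule, and let $0\ne\omega\in X$ satisfy $c\cdot\omega=\omega\cdot c\in\mathbb C\omega$ for all $c\in A$. If*
$$
\omega=\sum_{i=1}^r(x_i\cdot a_i-a_i\cdot x_i)\qquad(a_i\in A,\ x_i\in X),
$$
*then $A$ is not approximately amenable.*

*Proof.* Choose $e\in X^*$ with $e(\omega)=1$. The derivation $D=\operatorname{ad}_e$ takes values in the dual bimodule $\omega^\perp=(X/\mathbb C\omega)^*$. For every $m\in X^*$,
$$
\sum_{i=1}^r\langle\operatorname{ad}_m(a_i),x_i\rangle=m(\omega).
$$
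This equals $1$ for $m=e$ and $0$ for $m\in\omega^\perp$. Hence $D$ is not a pointwise limit of derivations $\operatorname{ad}_m$ with $m\in\omega^\perp$. ∎

The next statement records what the argument uses. For $f\in A^*$ and $v\in A$, recall that $(f\cdot v)(x)=f(vx)$ and $(v\cdot f)(x)=f(xv)$.

**Proposition 3.** *Let $(v_n)\subset A$ and $(f_n)\subset A^*$ be bounded sequences such that*

- (i) $f_j(v_k)=\delta_{jk}$;
- (ii) $v_jv_k=0$ *and* $f_j\cdot v_k=v_k\cdot f_j=0$ *whenever* $j\ne k$;
- (iii) $\|f_n\cdot v_n\|_{A^*}+\|v_n\cdot f_n\|_{A^*}\to0$.

*Then $A$ is not approximately amenable.*

*Proof.* Pass to a subsequence so that the quantity in (iii) is at most $2^{-n}$. Put
$$
a=\sum_{n\ge1}2^{-n}v_{2n},\qquad b=\sum_{n\ge1}2^{-n}v_{2n+1}.
$$
Then $ab=0$ by (ii).

Let $A^\#=A\oplus_1\mathbb C1$ be the unitization, and let $\chi$ be its character with kernel $A$. Extend each $f_n$ by $f_n(1)=0$. For $n\ge1$, define functionals on $A^\#$ by
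$$
\begin{aligned}
\varphi_n(x)&=2^nf_{2n}(ax)=f_{2n}(v_{2n}x),\\
\psi_n(y)&=2^nf_{2n+1}(yb)=f_{2n+1}(yv_{2n+1}).
\end{aligned}\tag{1}
$$
The second equality in each line follows from (i) and (ii). Both functionals take the value $1$ at the identity and have norm at most $4^{-n}$ on $A$. Thus
$$
\|\varphi_n-\chi\|\le4^{-n},\qquad\|\psi_n-\chi\|\le4^{-n}.\tag{2}
$$

Let $X$ be the Banach space of bounded bilinear forms on $A^\#$. It is an $A$-bimodule under
$$
(R\cdot c)(x,y)=R(cx,y),\qquad(c\cdot R)(x,y)=R(x,yc).
$$
Write $\varphi\otimes\psi$ for the form $(x,y)\mapsto\varphi(x)\psi(y)$. Set $\psi_0=0$ and
$$
S=\sum_{n\ge1}2^nf_{2n}\otimes(\psi_n-\psi_{n-1}),\qquad
T=\sum_{n\ge1}2^n(\varphi_{n+1}-\varphi_n)\otimes f_{2n+1}.
$$
By (2), the terms have norm $O(2^{-n})$, so both series converge in $X$.

Since $ab=0$, formula (1) gives $\psi_n(ya)=0$ and $\varphi_n(bx)=0$. Hence $a\cdot S=T\cdot b=0$. Using (1) again,
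$$
\begin{aligned}
(S\cdot a-a\cdot S)-(T\cdot b-b\cdot T)
&=\sum_{n\ge1}\big[\varphi_n\otimes(\psi_n-\psi_{n-1})+(\varphi_{n+1}-\varphi_n)\otimes\psi_n\big]\\
&=\sum_{n\ge1}\big[\varphi_{n+1}\otimes\psi_n-\varphi_n\otimes\psi_{n-1}\big]\\
&=\lim_{N\to\infty}\varphi_{N+1}\otimes\psi_N=\chi\otimes\chi .
\end{aligned}\tag{3}
$$
The nonzero form $\chi\otimes\chi$ is annihilated by $A$ on both sides, so Lemma 2 applies. ∎

*Proof of Theorem 1.* Discard the finitely many indices with $u_n=0$, and let $C$ bound the multiplier norms of all the $u_n$ and $p_n$. Put $v_n=u_n/\|u_n\|$. Choose $h_n\in A^*$ with $\|h_n\|=h_n(v_n)=1$, and set
$$
f_n(x)=h_n(p_nxp_n).
$$
Then $\|f_n\|\le C^2$. The relations $v_jp_k=p_kv_j=\delta_{jk}v_j$ give (i) and (ii); in particular $v_jv_k=v_jp_jv_k=0$ for $j\ne k$. The quantity in (iii) is at most $2C^3/\|u_n\|$, which tends to $0$. Proposition 3 applies. ∎

**Remark.** Taking $e(R)=R(1,1)$ in Lemma 2 gives the explicit derivation
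$$
D:A\to(\chi\otimes\chi)^\perp,\qquad\langle D(c),R\rangle=R(c,1)-R(1,c).
$$
It satisfies $\langle D(a),S\rangle-\langle D(b),T\rangle=1$. The same expression vanishes for every inner derivation into this module.

## 3. Schatten classes and Lipschitz algebras

**Corollary 4** ([2, Theorem 2.1]). *If $H$ is an infinite-dimensional Hilbert space and $1\le p<\infty$, then $\mathcal S_p(H)$ is not approximately amenable.*

*Proof.* Let $P_n$ be mutually orthogonal self-adjoint projections with $\operatorname{rank}P_n=n$. Then $\|P_n\|_p=n^{1/p}$ and $\|P_n\|_{\rm mul}=1$. Apply Theorem 1 with $u_n=p_n=P_n$. ∎

For a compact metric space $(K,d)$, the algebra $\operatorname{Lip}_\alpha(K)$ consists of the functions with finite norm
$$
\|x\|=\|x\|_\infty+\sup_{s\ne t}\frac{|x(s)-x(t)|}{d(s,t)^\alpha}.
$$
Its closed subalgebra $\operatorname{lip}_\alpha(K)$ consists of those $x$ for which the quotient tends to $0$ as $d(s,t)\to0$.

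**Corollary 5** (cf. [2, Theorem 3.4]). *Let $K$ be an infinite compact metric space. Then neither $\operatorname{Lip}_\alpha(K)$, for $0<\alpha\le1$, nor $\operatorname{lip}_\alpha(K)$, for $0<\alpha<1$, is approximately amenable.*

The endpoint $\alpha=1$ has to be excluded for the little algebra, since $\operatorname{lip}_1[0,1]=\mathbb C$.

*Proof.* Let $L$ be the algebra in question. Fix a non-isolated point $z$ and put $A=\{x\in L:x(z)=0\}$. Choose points $y_n$ so that $r_n=d(y_n,z)$ satisfies $0<r_{n+1}\le r_n/3$. Define
$$
v_n(t)=r_n^\alpha\max\{0,\,1-2d(t,y_n)/r_n\},\qquad f_n(x)=r_n^{-\alpha}x(y_n).
$$
The functions $v_n$ are Lipschitz, and they vanish outside the pairwise disjoint annuli $r_n/2<d(t,z)<3r_n/2$. They form a bounded sequence in $A$, because $\|v_n\|_\infty=r_n^\alpha$ and
$$
|v_n(s)-v_n(t)|\le r_n^\alpha\min\{1,\,2d(s,t)/r_n\}\le2^\alpha d(s,t)^\alpha.
$$
Also $\|f_n\|_{A^*}\le1$, $f_j(v_k)=\delta_{jk}$, and $f_j\cdot v_k=v_k\cdot f_j=\delta_{jk}r_j^\alpha f_j$. By Proposition 3, some continuous derivation $D$ from $A$ into a dual bimodule is not approximately inner.

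Let $1$ act as the identity on that bimodule and put $D(1)=0$. This extends $D$ to a derivation on $L=A\oplus\mathbb C1$, which is still not approximately inner. ∎

The other applications in [2, §§2–3], including the one to Segal algebras, are obtained there by checking the hypothesis of Theorem 1. They carry over unchanged.

## 4. Fourier algebras and their second duals

Let $G$ be a locally compact group with left regular representation $\lambda$. We use these basic facts about its Fourier algebra $A(G)$ [5]. Compactly supported functions are dense in $A(G)$, and left translations are isometric automorphisms. The dual space is the group von Neumann algebra $VN(G)$, with
$$
\langle\lambda(h),x\rangle=\int_Gh(t)x(t)\,dt\qquad(h\in C_c(G),\ x\in A(G)).
$$
We give $A(G)^{**}$ the first Arens product, which is weak\* continuous in the first variable.

**Theorem 6.** *If $G$ is not amenable, then neither $A(G)$ nor $A(G)^{**}$ is approximately amenable.*

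*Proof.* Losert [13, Theorem 1] proved that the norm of $A(G)$ is equivalent to its multiplier norm only when $G$ is amenable. So there are $v_n\in A(G)$ with $\|v_n\|=1$ and $\|v_n\|_{\rm mul}\to0$. By density, we may take them compactly supported.

The $*$-algebra $\lambda(C_c(G))$ is weak\* dense in $VN(G)$. By Kaplansky's density theorem, there are $h_n\in C_c(G)$ such that $f_n=\lambda(h_n)$ satisfies $\|f_n\|\le2$ and $f_n(v_n)=1$.

Let $K_n=\operatorname{supp}v_n\cup\operatorname{supp}h_n$. Since $G$ is not compact, we can choose successively
$$
t_n\notin(t_1K_1\cup\dots\cup t_{n-1}K_{n-1})K_n^{-1}.
$$
Translate both $v_n$ and $h_n$ on the left by $t_n$. This preserves all the norms and pairings above and makes the sets $K_n$ pairwise disjoint. Conditions (i) and (ii) follow. The quantity in (iii) is at most $4\|v_n\|_{\rm mul}$, so Proposition 3 applies to $A(G)$.

For $v\in A(G)$, $f\in A(G)^*$ and $F\in A(G)^{**}$, we have
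$$
\langle vF,f\rangle=\langle F,f\cdot v\rangle,\qquad\langle Fv,f\rangle=\langle F,v\cdot f\rangle.
$$
Hence the canonical images of $v_n$ and $f_n$ satisfy (i)–(iii) for $A(G)^{**}$ as well. ∎

Ghahramani and Stokke [8] proved that $A(G)$ is approximately amenable when $G$ is amenable and has an open abelian subgroup. Together with Theorem 6, this gives the following answer, for such groups, to the characterization problem for approximate amenability of $A(G)$ in [15, §4.1].

**Corollary 7.** *Suppose that $G$ has an open abelian subgroup, for example that $G$ is discrete. Then $A(G)$ is approximately amenable if and only if $G$ is amenable.*

For the last result we need three published facts. A *topologically invariant mean* is a state $m$ on $VN(G)$ with $v\cdot m=v(1_G)m$ for all $v\in A(G)$.

- (a) If $G$ is amenable, then $A(G)$ has a bounded approximate identity [12]. Any of its weak\* cluster points is a right identity of $A(G)^{**}$.
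- (b) If $A(G)^{**}$ has an identity, then $G$ is compact [10, Proposition 3.2(b)].
- (c) A topologically invariant mean always exists [14]. If it is unique, then $G$ is discrete [11, Corollary 4.11].

The deduction follows the outline of [2, Theorem 6.2], with Theorem 6 replacing the step that required bounded approximate amenability.

**Corollary 8.** *The algebra $A(G)^{**}$ is approximately amenable if and only if $G$ is finite.*

*Proof.* If $G$ is finite, the algebra is isomorphic to $\mathbb C^{|G|}$ and is amenable. Conversely, suppose that $B=A(G)^{**}$ is approximately amenable.

*Claim.* Let $\theta$ be a character of $B$, or zero. If $w\in\ker\theta$ satisfies $sw=\theta(s)w$ for all $s\in B$, then $w=0$.

To see this, extend $\theta$ to a character $\omega$ of $B^\#$. Make $(B^\#)^*$ a $B$-bimodule by $(c\cdot f)(s)=f(sc)$ and $f\cdot c=\theta(c)f$. Then $c\cdot\omega=\omega\cdot c=\theta(c)\omega$. If $w\ne0$, choose $f$ with $f(w)=1$. Then $w\cdot f-f\cdot w=\omega$, contradicting Lemma 2.

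By Theorem 6 and (a), $B$ has a right identity $E$. For any $F\in B$, the claim with $\theta=0$ and $w=F-EF$ gives $EF=F$. Thus $E$ is an identity, and $G$ is compact by (b).

Now take the character $\theta(s)=\langle s,\lambda(1_G)\rangle$. By weak\* continuity in the first variable, every topologically invariant mean $m$ satisfies $sm=\theta(s)m$ for all $s\in B$. It also satisfies $\theta(m)=1$. The claim therefore shows that the difference of any two such means is zero. By (c), $G$ is discrete, and so it is finite. ∎
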